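\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{${\mathbb Z}_2/{\mathbb Z}_2$}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ath}{\operatorname{artanh}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{The Width of the Fradkin-Shenker Region: Explicit Bounds From Duality and an Exact Threshold in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the extent of the analytic region that joins the Higgs and confining regimes of the \ZZ\ theory. In three dimensions we prove that it contains all couplings with $K\le7/24$ or $\beta\ge0.63$, where the Lee-Yang theorem and duality gave $K\lesssim0.006$ or $\beta\gtrsim2.55$. In every dimension it contains all couplings with $\cosh^2\beta>3$. In high dimensions we find the exact width $K_d$ of the strip that is analytic at every matter coupling: $2(d-1)K_d\to4/3$. Beyond this threshold we establish a first order transition, by means of an infrared bound for the gauge invariant link variables.
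\end{abstract}

\maketitle

\section{Introduction}

Lattice gauge fields coupled to matter \cite{Wegner} arise in particle physics, in condensed matter, and in the study of quantum memories. The central fact about their phase diagram is due to Fradkin and Shenker \cite{FS}, who built on Ref.~\cite{OS} (see also \cite{MM}). For matter of fundamental charge, the free energy is analytic in a strip of small gauge coupling $K$ and in a strip of large matter coupling $\beta$. These strips join the confining regime to the Higgs regime.

Nussinov \cite{N} attached numbers to this statement for the \ZZ\ theory, by combining Dunlop's extension of the Lee-Yang theorem \cite{Dunlop} with self-duality. In three dimensions his strips are $K\lesssim0.006$ and $\beta\gtrsim2.55$. In $d$ dimensions the lower edge of his second strip grows linearly with $d$. Dobrushin's condition \cite{Dob}, which here reads $6(d-1)\tanh K<1$, does better: with duality it gives $K\lesssim0.083$ and $\beta\gtrsim1.24$ in $d=3$. Recent work on this model \cite{F,EFS,SCW} and on general zero-free criteria \cite{Barvinok} reaches these strips only for $K$ sufficiently small or $\beta$ sufficiently large. Simulations in $d=3$ place the end of the first order line near $K=0.69$, $\beta=0.26$ \cite{SSN,BPV}, and mean field theory predicts its position for large $d$ \cite{BD}. To our knowledge, no published proof reaches the true edge of either strip for $d\ge3$.

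In this article we widen both strips and remove the growth with $d$ from the Higgs strip. We then determine {\bf the exact width of the confining strip in high dimensions}, by proving analyticity up to the mean field end point and a first order transition beyond it.

\section{The \ZZ\ Theory and Its Two Strips}

Let $d\ge3$. In terms of the gauge invariant link variables $z_e=\sigma_iU_{ij}\sigma_j=\pm1$, the action is
\begin{equation}
S=-\beta\sum_e z_e-K\sum_p z_p,\qquad z_p=\prod_{e\in p}z_e,
\end{equation}
where $p$ runs over plaquettes. On a torus of even side $L$ put $Z=\sum_ze^{-S}$, and define
\begin{equation}
f(\beta,K)=\lim_{L\to\infty}\frac{\ln Z}{dL^d},\qquad \kappa=2(d-1)K .
\end{equation}
Other boundary conditions give the same $f$. Each link lies in $2(d-1)$ plaquettes, and two plaquettes share at most one link. Distances are measured between centers of cells in the maximum norm. In $d=3$, up to explicit analytic terms, $f$ is invariant under the duality \cite{Wegner}
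\begin{equation}
e^{-2\beta^*}=\tanh K,\qquad e^{-2K^*}=\tanh\beta .
\label{dual}
\end{equation}
Let $\beta_0=\ath(1/\sqrt2)-\sqrt2/3\approx0.410$. We prove four statements.

{\bf (A)} $f$ is analytic for all real $\beta$ if $(2d-3)|K|\le7/8$. In $d=3$ it is analytic for $\beta,K\ge0$ whenever
\begin{equation}
K\le7/24\quad\mbox{or}\quad\beta\ge0.63 .
\label{three}
\end{equation}

{\bf (B)} In every dimension, $f$ is analytic for all $K\ge0$ if $\beta>\operatorname{arccosh}\sqrt3\approx1.146$.

{\bf (C)} Fix $\eta>0$ and let $d\ge d_0(\eta)$. Then $f$ is analytic, the Gibbs state is unique, and truncated correlations decay exponentially, at all $\beta,K\ge0$ with
\begin{equation}
\kappa\le\tfrac43-\eta,\quad\mbox{or}\quad \beta\ge\beta_0+\eta\ \mbox{ and }\ \kappa\le\tfrac95 .
\label{region}
\end{equation}

{\bf (D)} Fix $4/3<\kappa\le2$. For all large $d$, the derivative $\partial f/\partial\beta$ has a jump. Its position tends, as $d\to\infty$, to a number $\beta_t(\kappa)>0$, and $\beta_t(\kappa)\to\beta_0$ as $\kappa\downarrow4/3$.

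Let $K_d$ be the supremum of those $K'$ for which $f$ is analytic at all $\beta\ge0$ and $0\le K\le K'$. Statements (C) and (D) give our main result,
\begin{equation}
\boxed{\ \lim_{d\to\infty}2(d-1)K_d=\frac43\ }
\label{main}
\end{equation}
Dobrushin's condition stops at $\kappa=1/3$. No criterion valid for arbitrary link dependent fields can pass $\kappa=1$ as $d\to\infty$, because freezing all links outside one direction leaves $(d-1)$ dimensional Ising models with coupling $K$.

\section{Duality and Explicit Numerical Bounds}

Both (A) and (B) follow from a mixing property of finite range models with two-valued spins.

(M) {\it There are $C,c>0$ with the following property, in every finite volume and for every boundary condition. If $0\le G\le1$, then flipping a boundary spin at distance at least $r$ from the spins on which $G$ depends changes $\langle G\rangle$ by at most $Ce^{-cr}$.}

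Dobrushin and Shlosman \cite{DS} showed how such a property excludes zeros of the partition function and so gives analyticity. Appendix \ref{appA} contains the short argument.

\subsection{The confining strip}

We use a recursive coupling, in the spirit of Refs.~\cite{GMP,CZ}. Its cost is controlled by the fact that, for nearly independent spins, a parity can be changed by a single flip (compare \cite{McQ}).

Set $D=2d-3$, $k=7/8$, $K_0=k/D$ and $x=\tanh K_0$. Consider all measures with finitely many free links, the other links being fixed, with arbitrary real fields $\beta_e$ and couplings $|K_p|\le K_0$. Let $\nu$ be such a measure, and let $p$ be a plaquette with $K_p=0$ and exactly three free links $a_1,a_2,a_3$. We claim that the laws of these three links, conditioned on their product being $+1$ (even) or $-1$ (odd), can be coupled so that at most $17/15$ links differ on average.

For $v\in\{\pm1\}^3$, let $e^{2H_i(v)}$ be the odds of $z_{a_i}=+1$ when the other two links are as in $v$. Following Weitz \cite{Weitz}, change $z_{a_i}$ in its $D$ other plaquettes $q$ one at a time. This gives
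\begin{equation}
H_i(v)=\beta_{a_i}+\sum_q\ath(\mu_q\tanh K_q),
\end{equation}
where $\mu_q$ is the mean of the product of the other three links of $q$, in a measure of our class with $K_q=0$. These three links are not in $p$ and share no plaquette other than $q$. Given all remaining links, they are therefore independent. Hence $\mu_q$ lies in the range $[\mu_-,\mu_+]$ of
\[
\prod_a\tanh(\beta_a+u_a),\qquad|u_a|\le k,
\]
where a fixed link counts as $\beta_a=\pm\infty$. This range does not depend on $v$.

If $\mu_-\mu_+\ge0$, the $q$th term varies by at most $K_0$. Otherwise we may change signs so that all $\beta_a\ge0$. Then $\mu_\pm=P\tanh(\beta_a\pm k)$ for one of the links $a$ and some $P\in[0,1]$. For $0\le\alpha<1$, the derivative of $\ath(\alpha\tanh u)$ is even and decreases with $|u|$. So the term varies by at most $2\ath(x\tanh k)\le2K_0\tanh k$. Since $1/2<\tanh k<0.704$, both cases give
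\begin{equation}
|H_i(v)-H_i(-v)|\le2k\tanh k<\ln(24/7).
\label{osc}
\end{equation}

An even and an odd configuration differ in one link unless they are antipodal. By Hall's theorem, the smallest achievable probability of an antipodal pair is the maximum over even $v$ of the positive part of
\[
\nu(v|{\rm even})+\nu(-v|{\rm odd})-1=\frac{1-XY}{(1+X)(1+Y)} .
\]
Here $X=\sum_i\nu(-v^i)/\nu(v)$ and $Y=\sum_i\nu(v^i)/\nu(-v)$, and $v^i$ is $v$ with its $i$th entry flipped. The Cauchy-Schwarz inequality and Eq.~(\ref{osc}) give
\[
\sqrt{XY}\ge\sum_ie^{-|H_i(v)-H_i(-v)|}\ge7/8 .
\]
As $(1+X)(1+Y)\ge(1+\sqrt{XY})^2$, the antipodal probability is at most $(1-\frac78)/(1+\frac78)=\frac1{15}$. This proves the claim. With one or two free links, an even and an odd configuration always differ in exactly one link.

Now fix $G$. Let $I(r)\le1$ be the supremum, over our class, of the change in $\langle G\rangle$ caused by reversing the sign of one coupling $K_p$, where $p$ has a fixed link and lies at distance at least $r$ from the links of $G$. The two measures are mixtures of $\nu(\cdot|{\rm even})$ and $\nu(\cdot|{\rm odd})$. Their weights differ by at most $x(1-\mu^2)/(1-x^2\mu^2)\le x$, where $\mu=\nu(z_p)$. Fix the free links of $p$ according to the coupling above. Each link that differs reverses at most $D$ further plaquettes, and each of those now has a fixed link. Thus
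\begin{equation}
I(r+1)\le\tfrac{17}{15}\,Dx\,I(r)\le\tfrac{119}{120}\,I(r).
\end{equation}
A boundary flip reverses $2(d-1)$ plaquettes, so (M) holds. This proves the first part of (A). Since $e^{-1.26}<\tanh(7/24)$, the duality (\ref{dual}) gives Eq.~(\ref{three}).

\subsection{The Higgs strip}

The line $K=0$ is covered by (A), so let $K>0$. Up to powers of $2$, $\cosh\beta$ and $\cosh K$, the high temperature expansion reads
\begin{equation}
Z=\sum_n(\tanh K)^{|n|}\,y^{|\partial n|},\qquad y=\tanh\beta .
\end{equation}
Here $n$ is a set of plaquettes, and $\partial n$ is the set of links lying in an odd number of them. This is a finite range model with spins $n_p\in\{0,1\}$, for which we prove (M).

Add the flipped boundary plaquette $p_0$ to the volume, and choose its activity so that $n_{p_0}$ is unbiased. For independent copies $n,n'$, the change in $\langle G\rangle$ equals
\begin{equation}
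2\,\E\big[(n_{p_0}-n'_{p_0})(G(n)-G(n'))\big].
\label{cov}
\end{equation}
Let $t$ be the set where $n$ and $n'$ differ. We may assume $p_0\in t$. As in the Edwards-Sokal construction \cite{ES}, mark each link outside $\partial n\cup\partial n'$ independently with probability $1-y^2$. An unmarked link then has weight $y^2$ if $\partial n$ and $\partial n'$ agree on it, and weight $y$ otherwise. Exchanging $n$ and $n'$ on a set $s\subset t$ therefore preserves the joint weight, provided $\partial s$ contains no marked link.

Suppose some such $s$ contains $p_0$ and none of the plaquettes of $G$. Choose it as a function of $t$ and the marks. The exchange is then an involution that reverses the sign in Eq.~(\ref{cov}), so these configurations cancel.

If there is no such $s$, linear algebra modulo 2 provides a set $\Gamma$ of marked links that meets $p_0$ an odd number of times, and meets every other plaquette of $t$, except those of $G$, an even number of times. Take $\Gamma$ minimal under inclusion. Since $\partial t$ contains no marked link, $\Gamma$ must meet a plaquette of $G$.

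We count minimal sets as in Ref.~\cite{DKP}. Start from one of the four links of $p_0$. A proper subset of $\Gamma$ violates one of the parity conditions. The first violated plaquette contains a further link of $\Gamma$, for which there are at most three choices. Thus $\Gamma$ is connected through plaquettes, so $|\Gamma|\ge r$, and given $t$ there are at most $4\cdot3^{j-1}$ candidates with $j$ links. Each is entirely marked with probability at most $(1-y^2)^j$. The modulus of (\ref{cov}) is therefore at most
\[
\frac83\sum_{j\ge r}\Big(\frac{3}{\cosh^2\beta}\Big)^j,
\]
which proves (B).

\section{A Single Higgs-Confining Phase in High Dimensions}
\label{high}

To prove (C) we follow a heat bath dynamics. For monotone models, dynamics has been used to reach a mean field threshold \cite{BBS} and to prove analyticity \cite{Ott}. Our dynamics is not monotone: the influence of one link on another has a random sign, and the constant $4/3$ appears only when these signs are averaged.

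\subsection{The dynamics and its mean field}

Give the link leaving the site $x$ in direction $\mu$ the color $\mu$ if $\sum_jx_j$ is even, and the color $d+\mu$ otherwise. Links of equal color share no plaquette. At step $t=1,2,\dots$, resample all links of color $t$ modulo $2d$ from their conditional laws. Let $P$ be the Markov operator of one sweep of $2d$ steps. It preserves every Gibbs state.

Call each update $v=(e,t)$ a node, and regard the initial values as nodes at times $-2d<t\le0$. The spin $z_v$ is drawn with conditional mean $\tanh h_v$. The field $h_v$ is computed from $6(d-1)$ parents, the latest nodes on the neighboring links. A node has at most $2(d-1)$ parents, or children, at time lag $d$. It has at most two at each other lag, and all lags are less than $2d$. For $\kappa\le9/5$ this gives
\[
\sum Ke^{-20\,{\rm lag}/d}\le\kappa e^{-20}+\frac{\kappa d}{20(d-1)}\le\frac14 .
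\]
Summing over the directed paths of $n$ steps that start, or end, at a given node and last at most $\tau$ sweeps, we obtain
\begin{equation}
\sum_{\rm paths}K^n\le4^{-n}e^{40\tau}.
\label{paths}
\end{equation}

Define deterministic values $m_v=\tanh\bar h_v$, where $\bar h_v$ is $h_v$ with each parent spin replaced by its value $m$, and $m=z$ on initial nodes. From sweep $n$ onward, all $m_v$ lie in the interval $I_n$ defined by
\[
I_0=[-1,1],\qquad I_{n+1}=\tanh(\beta+\kappa\,I_n\cdot I_n\cdot I_n).
\]
These intervals decrease to some $[l,M]$ with $|l|\le M$. We show that $l=M$ in the region (\ref{region}).

Put $g(m)=\ath m-\kappa m^3$ on $[0,1)$, so that $g(M)=\beta$. If $\kappa<4/3$, then $g'>0$. Otherwise, at a critical point of $g$,
\[
g(m)=\ath m-\frac{m}{3(1-m^2)}\le\beta_0 ,
\]
the maximum being at $m^2=1/2$. In either part of (\ref{region}), the equation $g=\beta$ therefore has a single solution $M$, and $g'(M)>0$. The last inequality says that
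\begin{equation}
3\kappa M^2(1-M^2)<1 .
\label{stable}
\end{equation}
If $l\ge0$, then $g(l)=\beta$ and $l=M$. If $l=-u<0$, then $\beta=\kappa M^2u-\ath u$. This forces $\kappa M^2>1$ and
\[
\beta\le\max_u\big(\tfrac95u-\ath u\big)=\tfrac65-\tfrac12\ln5<0.4 ,
\]
which excludes $\beta>\beta_0$. It also excludes $\kappa<4/3$, since then $M^2>3/4$ and $\beta>g(\sqrt3/2)>0.45$.

The region (\ref{region}) becomes compact when $\beta=\infty$ is added. By Dini's theorem, $I_n$ shrinks to $M$ uniformly on it, and Eq.~(\ref{stable}) holds with a uniform margin. So there are $T_0$ and $\rho<1$, depending only on $\eta$, such that
\begin{equation}
3\kappa\,\sech^2\bar h_v\,|m_bm_c|\le\rho
\label{rho}
\end{equation}
for every node $v$ after sweep $T_0$ and any two of its parents $b,c$.

\subsection{Loss of memory}

Write $\nabla_eF=F|_{z_e=1}-F|_{z_e=-1}$, and let $\|\cdot\|$ be the supremum norm. We claim that there are $T$ and $d_0$, depending only on $\eta$, such that for $d\ge d_0$
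\begin{equation}
\|\nabla_eP^TF\|\le\frac12\max_{{\rm dist}(a,e)\le2dT}\|\nabla_aF\| .
\label{contract}
\end{equation}
Normalize the maximum to one. Change the value that the initial node $v_0$ of $e$ sends to its children, one child at a time. For a child $v_1$, this changes the probability of $z_{v_1}=1$ by
\begin{equation}
\Theta_1=Kz_{b_1}z_{c_1}\big[\sech^2h_{v_1}+O(K)\big],\qquad|\Theta_1|\le K .
\end{equation}
Here $b_1,c_1$, which we call siblings, are the other two parents of $v_1$ in the plaquette that it shares with $v_0$. The factor $\Theta_1$ depends only on nodes earlier than $v_1$, and it multiplies the difference between setting $z_{v_1}=1$ and $z_{v_1}=-1$. Repeat the operation at $v_1$, counting $F$ as an extra child of each node in the last sweep. The result is the exact expansion
\begin{equation}
\nabla_eP^TF=\sum_\gamma\E^\gamma\big[\Theta_1\cdots\Theta_n\nabla_{e_n}F\big].
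\label{expand}
\end{equation}
The sum is over directed paths $\gamma=(v_0,\dots,v_n)$ ending at a node of the last sweep, whose link is $e_n$. Under $\E^\gamma$, the nodes of $\gamma$ send fixed signs to their children.

Fix $T$. By Eq.~(\ref{paths}), there is an $n_0$ independent of $d$ such that paths with $n>n_0$ contribute at most $1/8$. Call a path generic if each of its plaquettes uses a lattice direction that has not occurred before. A step has only $O(n_0)$ nongeneric choices, so nongeneric paths with $n\le n_0$ contribute $O(1/d)$. On a generic path, the three new links of a step differ from all earlier links in the new coordinate. All siblings and path nodes therefore lie on distinct links. For such a path we need two estimates, with constants depending only on $T$ and $n_0$.

First, $\epsilon_w=\E^\gamma|h_w-\bar h_w|=O(d^{-1/2})$ for every node $w$. To see this, drive the dynamics by independent uniform variables, and use the same variables to make independent spins $\tilde z_u$ with means $m_u$. The field at $w$ computed from $\tilde z$ has mean $\bar h_w$ and variance at most $2(d-1)K^2$. The path changes $h_w$ by at most $2K(n+1)$. Off the path, $z_u\ne\tilde z_u$ has probability at most $\epsilon_u/2$. Hence
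\[
\epsilon_w\le O(d^{-1/2})+K\sum_{{\rm parents}\ u}\epsilon_u ,
\]
and iteration with Eq.~(\ref{paths}) gives the estimate.

Second, let $b$ be a noninitial node off the path, and let $G$ be any function of the other nodes with $|G|\le1$. Then
\begin{equation}
\E^\gamma[(z_b-m_b)G]=O(d^{-1/2}).
\label{sib}
\end{equation}
Indeed, condition on all other nodes up to the time of $b$. Flipping $z_b$ changes at most $6(d-1)$ later fields, each by $2K$. The two laws of the future thus have relative entropy at most $12(d-1)K^2=O(1/d)$. By Pinsker's inequality we may replace $z_b$ by $\tanh h_b$ with error $O(d^{-1/2})$. The first estimate then gives Eq.~(\ref{sib}).

Now replace every $\sech^2h_{v_i}$ in Eq.~(\ref{expand}) by $\sech^2\bar h_{v_i}$. Call step $i$ central if $v_i$ comes after sweep $T_0$ and before the last sweep. The function $\nabla_{e_n}F$ does not depend on the siblings of a central step, so Eq.~(\ref{sib}) replaces them by their values $m$, one at a time. Bound all other factors by one. By Eq.~(\ref{paths}), the total error is $O(d^{-1/2})$.

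By Eq.~(\ref{rho}), the sum over the $6(d-1)$ choices at a central step is now at most $\rho$. Every path has at least $T-T_0-2$ central steps. Applying Eq.~(\ref{paths}) to its initial and final portions, we bound the main term by
\[
\tfrac{16}{9}\,e^{40(T_0+3)}\rho^{T-T_0-2}/(1-\rho).
\]
Choose $T$ to make this less than $1/4$, then choose $n_0$, and finally $d_0$. This proves Eq.~(\ref{contract}).

The paths and all their ancestors lie within distance $4dT$ of $e$, and the relative entropy bound is unaffected by freezing nodes. So {\it Eq.~(\ref{contract}) remains true when any nodes farther than $4dT$ from $e$ are replaced by constants.}

For local $F$, the function $P^{NT}F$ depends on a number of links polynomial in $N$, and its gradients are $O(2^{-N})$. It therefore approaches a constant exponentially fast, so the Gibbs state is unique. Moreover, $P^{NT}(FG)=P^{NT}F\cdot P^{NT}G$ when the links of $F$ and $G$ are more than $4dNT$ apart, which gives exponential clustering. Appendix \ref{appB} derives analyticity from Eq.~(\ref{contract}) and completes the proof of (C).

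\section{Establishing a First Order Line by an Infrared Bound}

We prove (D) by showing that $\partial f/\partial\beta$ cannot take values in a certain gap. This is the strategy that Biskup and Chayes \cite{BC} developed for pair interactions. The new ingredient is an infrared bound for the four-link interaction.

Let $s(m)$ be the entropy of a spin with mean $m$, and put
\[
\psi(m)=s(m)+\beta m+\kappa m^4/4,\qquad\Psi(\beta)=\max_m\psi(m).
\]
At $\beta=0$ the only maximizer is $m=0$, because $\kappa\le2$ and $s(m)\le\ln2-m^2/2-m^4/12$. For $\beta>0$ the maximizers are positive, and they tend to 1 as $\beta\to\infty$. On $[0,1)$ we have $\psi'=\beta-g$. For $\kappa>4/3$, the function $\psi$ is thus convex on one interior interval and strictly concave on either side of it. At some $\beta_t>0$ the maximizer must cross this interval, and there $\psi$ has exactly two maximizers $0<m_-<m_+$. The number $\beta_t$ lies between the two critical values of $g$, both of which tend to $\beta_0$ as $\kappa\downarrow4/3$.

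Below, $o(1)$ denotes a quantity that vanishes as $d\to\infty$ and $\beta\to\beta_t$, after $L\to\infty$.

\subsection{Local mean field structure}

We use the pinning argument of Refs.~\cite{Mon,JKR}. Let $X$ contain each link independently with probability $\theta$, and let $m_e=\langle z_e\,|\,z_X\rangle$. The averaged conditional entropy $\E H(z_e|z_{X\setminus e})$ does not depend on $e$ and lies in $[0,\ln2]$. Minus its derivative in $\theta$ is the sum of mutual informations
\[
\sum_{a\ne e}\E\,I(z_e;z_a|z_{X\setminus\{e,a\}}).
\]
For some $\theta\in[d^{-1/4},2d^{-1/4}]$ this sum is at most $d^{1/4}$. Adding up to two given links to $X$ multiplies probabilities by at most $\theta^{-2}$. The chain rule therefore gives
\[
\sum_{p\ni e}\E\,I\big(z_e;(z_a)_{a\in p\setminus e}\,|\,z_X\big)\le d^{3/4}.
\]
The relative entropy between the conditional law of the four links of $p$ and the product of its marginals is at most a sum of four such terms. It is thus $O(d^{-1/4})$ on average. By Pinsker's inequality, $\langle z_p|z_X\rangle$ differs from $\prod_{e\in p}m_e$ by $O(d^{-1/8})$ on average.

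Since $\ln Z=H(z)-\langle S\rangle$ and $H(z)\le|X|\ln2+\sum_eH(z_e|z_X)$, we find
\begin{align}
\Psi\le\frac{\ln Z}{dL^d}\le{}&\E\Big[\frac14\sum_{e\in p}\big(s(m_e)+\beta m_e\big)+\frac\kappa4\prod_{e\in p}m_e\Big]\nonumber\\
&+O(d^{-1/8}).
\end{align}
Here $\E$ averages over $X$, $z$ and a uniformly chosen $p$. The lower bound is the variational principle for product measures. By the inequality of arithmetic and geometric means, the bracket is at most $\Psi$. Equality holds only when all four $m_e$ equal the same maximizer. Hence $f\to\Psi$ as $d\to\infty$, and by compactness
\begin{equation}
\E\,\min_\pm\max_{e\in p}|m_e-m_\pm|=o(1).
\label{local}
\end{equation}
It remains to exclude a mixture of large domains of $m_-$ and $m_+$.

\subsection{The infrared bound}

Fix a direction $\nu$. On each link $a$ in another direction, write
\[
e^{\beta z_a}=e^{-\beta}+(e^\beta-e^{-\beta})\,\delta_{z_a,1},
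\]
and let $\omega_a=0,1$ select the first or the second term. For a plaquette with links $e,e'$ in direction $\nu$ and remaining links $a,b$, define
\[
J_p=\omega_a\omega_b\,(z_e-z_{e'}).
\]
We first show that for all real $\lambda_p$
\begin{equation}
\Big\langle\Big(\sum_p\lambda_pJ_p\Big)^2\Big\rangle\le\frac1K\sum_p\lambda_p^2 .
\label{GD}
\end{equation}

When $\omega_a\omega_b=1$, the weight of $p$ is $e^Ke^{-K(z_e-z_{e'})^2/2}$. Define $Z(\lambda)$ by replacing $z_e-z_{e'}$ with $z_e-z_{e'}-\lambda_p$ in these factors only. Cut the torus by a pair of planes between sites, normal to a direction other than $\nu$, and let $\vartheta$ be the reflection in them. Fix $\omega$ on the cut links, and sum over the cut links with $\omega=0$. The unshifted cut plaquettes give a polynomial with nonnegative coefficients in the products $z_ez_{\vartheta e}$. Each shifted one is a Gaussian average of $e^{i\xi(z_e-z_{\vartheta e}-\lambda_p)}$.

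As in Ref.~\cite{FSS}, the Cauchy-Schwarz inequality now gives $Z(\lambda)^2\le Z(\lambda')Z(\lambda'')$. Here $\lambda'$ and $\lambda''$ vanish on the cut plaquettes and are the reflection symmetric extensions of the two halves of $\lambda$. Among the shifts with entries in the finite set $\{0,\pm\lambda_p\}$, take a maximizer of $Z$ with the fewest nonzero entries. Cutting through a nonzero entry would produce a maximizer with fewer. Thus $Z(\lambda)\le Z(0)$, and the second order in $\lambda$ is Eq.~(\ref{GD}).

Next we remove the factors $\omega_a\omega_b$, by a folding argument of the Messager-Miracle-Sol\'e type \cite{MMS}. Cut through $p$ so that $e'=\vartheta e$, and call the half containing $e$ the left. Condition on $t_{\ell}=z_{\ell}z_{\vartheta\ell}$ for all links $\ell$ in the left half. These links then form a ferromagnet, with fields $\beta(1+t_\ell)\ge0$ and couplings $K(1+\prod t_\ell)\ge0$. It is independent of the cut links, because the cut plaquettes depend on the uncut links only through $t$.

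Given all other links, $z_a=1$ has probability at least $(1+e^{2\kappa})^{-1}$. Hence
\[
\pi(t)={\rm Prob}(\omega_a\omega_b=1|t)\ge c=\Big(\frac{1-e^{-2\beta}}{1+e^{2\kappa}}\Big)^2 .
\]
Griffiths' inequality \cite{KS}, which states that spin products in a ferromagnet have nonnegative means, gives $\langle z_ez_\ell\rangle_t\ge0$. For $\ell$ on the left, therefore,
\begin{align}
\langle J_p(z_\ell-z_{\vartheta\ell})\rangle
&=\big\langle\pi(t)(1-t_e)(1-t_\ell)\langle z_ez_\ell\rangle_t\big\rangle\nonumber\\
&\ge c\,\langle(z_e-z_{e'})(z_\ell-z_{\vartheta\ell})\rangle\ge0 .
\label{fold}
\end{align}

The links in direction $\nu$ with a given coordinate $x_\nu$ form a slab. It is a $(d-1)$ dimensional torus of $V=L^{d-1}$ points, whose bonds are plaquettes. Let $w$ be the law at time $u$ of the rate one random walk on the slab, started at a given link, and put
\[
F=\sum_\ell\big(w(\ell)-1/V\big)z_\ell .
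\]
By the reflection principle, $w(\ell)-w(\vartheta\ell)$ has a constant sign on the left half. Both $J_p$ and $z_e-z_{e'}$ are odd under $\vartheta$, so Eq.~(\ref{fold}) gives $|\langle J_pF\rangle|\ge c\,|\langle(z_e-z_{e'})F\rangle|$. Taking $\lambda_p=\langle J_pF\rangle$ on the bonds of the slab in Eq.~(\ref{GD}), and using Cauchy-Schwarz, we obtain
\begin{equation}
c^2\sum_p\langle(z_e-z_{e'})F\rangle^2\le\sum_p\langle J_pF\rangle^2\le\frac{\langle F^2\rangle}{K}.
\label{grad}
\end{equation}

Let $\hat G(q)\ge0$ be the Fourier transform of $\langle z_ez_\ell\rangle$ on the slab, and let ${\cal E}(q)=1-\frac1{d-1}\sum_\mu\cos q_\mu$. Then $\langle F^2\rangle=V^{-1}\sum_{q\ne0}\hat Ge^{-2u{\cal E}}$, and Eq.~(\ref{grad}) reads
\[
\frac{c^2\kappa}{V}\sum_{q\ne0}{\cal E}\hat G^2e^{-2u{\cal E}}\le\langle F^2\rangle .
\]
A further use of Cauchy-Schwarz yields {\bf the infrared bound}
\begin{equation}
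\langle F^2\rangle\le\frac1{c^2\kappa}\,\frac1V\sum_{q\ne0}\frac{e^{-2u{\cal E}(q)}}{{\cal E}(q)} .
\label{IR}
\end{equation}
As $L\to\infty$, the sum becomes an integral. The integrand is convex in ${\cal E}$, so for $d\ge4$ Jensen's inequality bounds the integral by its three dimensional version. The right side thus tends to zero as $u\to\infty$, uniformly in $d\ge4$.

\subsection{The forbidden gap}

Conditioning on $z_X$ can only decrease the second moment of $F$. For large $u$, therefore, $\sum_\ell w(\ell)m_\ell$ is close in mean to the average of $m$ over the slab. The walk crosses $u$ plaquettes on average, so by Eq.~(\ref{local}) the same sum is within $u\cdot o(1)$ of $m_e$, where $e$ is its starting link. Since $u$ is arbitrary, $m_e$ is within $o(1)$ of its slab average, in mean.

The two slabs that meet in a random plaquette are independent and uniform, apart from having different directions. By Eq.~(\ref{local}), the slab averages are then within $o(1)$, in mean, of the average $\bar m$ over the whole torus. It follows that $\E\min_\pm|\bar m-m_\pm|=o(1)$.

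Wherever $\partial f/\partial\beta$ exists, the spatial average of $z$ converges to it in probability as $L\to\infty$, and so does $\bar m$. Thus, on a small fixed interval about $\beta_t$ and for large $d$, the derivative lies near $m_-$ or near $m_+$ wherever it exists. Since $f$ is convex in $\beta$ and tends to $\Psi$, the derivative is near $m_-$ at the left end of the interval and near $m_+$ at the right end. Being monotone, it must jump across the gap. The interval can be taken arbitrarily small, which proves (D), and with it Eq.~(\ref{main}).

\section{Conclusions}

In three dimensions, the confining strip obtained here is about 48 times as wide as that of Ref.~\cite{N}, and the edge of the Higgs strip is lowered from $2.55$ to $0.63$. In high dimensions the confining strip ends at $2(d-1)K=4/3+o(1)$. Statements (C) and (D) show that the first order transitions terminate, asymptotically, at $(\kappa,\beta)=(4/3,\beta_0)$, and that one can pass analytically around this point.

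Several questions remain open. Our three dimensional constants fall short of the values seen in simulations, and we have not made $d_0$ explicit. For the lower edge of the Higgs strip, taken over all $K$, statements (B) and (D) show only that its limit points as $d\to\infty$ lie between $0.409$ and $1.147$.

\appendix

\section{Derivation of analyticity from property (M)}
\label{appA}

This argument follows Ref.~\cite{DS}. Perturb the couplings by complex numbers of modulus at most $\epsilon$, and mark perturbed quantities with a tilde. We show by induction on the volume that, for all boundary conditions, $\tilde Z\ne0$ and every one-spin marginal is within $\zeta$ of its unperturbed value. The constants $\zeta$ and $\epsilon$ are fixed below.

Take a spin $v$. The ratio $\tilde\varrho$ of the partition functions for its two values is the expectation, with $v$ fixed, of a bounded local Boltzmann factor $\tilde G$. Let $W$ be the set of free spins at distance between $r$ and $r+2$ from $v$, so that $|W|\le n_r=O(r^{d-1})$. Given $W$, the expectation of $\tilde G$ involves boundedly many spins. It therefore tends uniformly to its unperturbed value as $\epsilon\to0$ at fixed $r$.

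Write the complex law of $W$ as a product of one-spin conditional marginals. Replace them by the unperturbed ones, starting with the last. By (M) and the induction hypothesis, each replacement changes the result by at most $\zeta(1+2\zeta)^{n_r}C'e^{-cr}$. Take $\zeta=1/n_r$, with $r$ so large that these errors sum to at most $\zeta/4$. Then take $\epsilon$ so small that $|\tilde\varrho-\varrho|\le\zeta/2$. Since $\varrho>0$, we have $1+\tilde\varrho\ne0$ and $|(1+\tilde\varrho)^{-1}-(1+\varrho)^{-1}|\le\zeta$. This closes the induction.

The finite volume free energies are thus holomorphic on a fixed complex neighborhood, with real parts bounded above. They converge at real couplings, so Vitali's theorem shows that $f$ is analytic.

\section{Derivation of analyticity from loss of memory}
\label{appB}

Fix $d\ge d_0$ and a point of the region (\ref{region}). Put $Q=P^{NT}$, and let $R=2dNT$ be its number of steps. Divide the torus into blocks of side $8R$. Call two blocks adjacent if they coincide or touch, and write $Y^+$ for the set of blocks adjacent to a set of blocks $Y$. Let $1-\Delta_B$ be the operator that sets all links of the block $B$ to $+1$. For pairwise nonadjacent blocks, we claim that
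\begin{equation}
\|\Delta_{B_1}\cdots\Delta_{B_j}QF\|\le\epsilon^j\|F\|,\quad\epsilon=2d(8R)^d\,2^{-N}.
\label{mixed}
\end{equation}

Let $A_i$ consist of the nodes $(e,t)$ with $1\le t\le R$ and ${\rm dist}(e,B_i)\le2R+t$. These sets are disjoint, and each contains the children of its nodes. The nodes outside them therefore depend neither on the $A_i$ nor on the initial data in the $B_i$. Condition on those outside nodes. The sets $A_i$ then evolve independently, each by the unmodified rule within distance $2R$ of $B_i$.

Apply Eq.~(\ref{contract}) $N$ times, in the version that allows distant frozen nodes. It shows that resetting $B_i$ changes the law of the final nodes of $A_i$ by a signed measure of norm at most $\epsilon$. The mixed difference is the tensor product of these measures, which proves Eq.~(\ref{mixed}).

The operators $\Pi_Y=\prod_{B\in Y}\Delta_B\prod_{B\notin Y}(1-\Delta_B)$ sum to the identity. The function $\Pi_YF$ depends only on the blocks in $Y$, and is constant if $Y$ is empty. Any $Y$ contains at least $3^{-d}|Y|$ pairwise nonadjacent blocks. Hence
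\[
\|\Pi_YQF\|\le\delta^{|Y|}\|F\|,\qquad\delta=2\epsilon^{3^{-d}},
\]
and $\delta\to0$ as $N\to\infty$.

For a complex perturbation of the couplings, write $\tilde Z/Z=\langle\prod_B(1+\phi_B)\rangle$, where $1+\phi_B$ is the Boltzmann factor of the perturbation of the terms based in $B$. Take the perturbation so small that $\|\phi_B\|\le\delta$. Expand the product, and use $\langle F\rangle=\sum_Y\langle\Pi_YQF\rangle$ repeatedly, stopping each term when it becomes constant. This expresses $\tilde Z/Z$ as $1$ plus the sum of the numbers
\[
\Pi_\emptyset Q\,\Pi_{Y_n}Q\cdots\Pi_{Y_1}Q\prod_{B\in Y_0}\phi_B
\]
over histories $h=(Y_0,\dots,Y_n)$ of nonempty sets with $Y_{j+1}\subset Y_j^+$. Each has modulus at most $\delta^{|h|}$, where $|h|=\sum_j|Y_j|$.

Choose $N$ so that $(1+2\sqrt\delta)^{3^d}\le2$. Induction on the length shows that, for a given $Y_0$, the sum of $\delta^{(|h|-|Y_0|)/2}$ over histories is at most $2^{|Y_0|}$. In particular, the unstopped remainder vanishes and the expansion converges absolutely.

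The operator $Q$ is multiplicative on functions whose links are more than $2R$ apart. The weight of a history therefore factorizes over the connected components of $\bigcup_jY_j$. Grouping histories by this union, we find that $\tilde Z/Z$ is the partition function of a gas of mutually nonadjacent connected sets $Y$ of blocks. Their activities are bounded by
\[
\delta^{|Y|/2}\sum_{Y_0\subset Y}(2\sqrt\delta)^{|Y_0|}\le(2\sqrt\delta)^{|Y|}.
\]
By the Koteck\'y-Preiss theorem \cite{KP}, such a partition function is nonzero when the activities are bounded by $\alpha^{|Y|}$, with $\alpha$ below a constant depending only on $d$. This holds for large $N$. Thus $\tilde Z\ne0$ in a complex neighborhood that is the same for all large $L$ divisible by $8R$, and Vitali's theorem gives the analyticity of $f$.

\begin{thebibliography}{99}
\bibitem{Wegner} F. J. Wegner, J. Math. Phys. {\bf 12}, 2259 (1971).
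\bibitem{FS} E. Fradkin and S. H. Shenker, Phys. Rev. D {\bf 19}, 3682 (1979).
\bibitem{OS} K. Osterwalder and E. Seiler, Ann. Phys. {\bf 110}, 440 (1978).
\bibitem{MM} R. Marra and S. Miracle-Sol\'e, Commun. Math. Phys. {\bf 67}, 233 (1979).
\bibitem{N} Z. Nussinov, Phys. Rev. D {\bf 72}, 054509 (2005).
\bibitem{Dunlop} F. Dunlop, {\it Zeros of the partition function for some generalized Ising models} (1981), in the form quoted in Ref.~\cite{N}.
\bibitem{Dob} R. L. Dobrushin, Theory Probab. Appl. {\bf 13}, 197 (1968).
\bibitem{F} M. P. Forsstr\"om, arXiv:2401.09163.
\bibitem{EFS} S. Eldridge, M. P. Forsstr\"om, and B. Schweinhart, arXiv:2602.22199.
\bibitem{SCW} S. Sengoku, W. Cao, and H. Watanabe, arXiv:2610.27938.
\bibitem{Barvinok} A. Barvinok, arXiv:2608.03687.
\bibitem{SSN} A. M. Somoza, P. Serna, and A. Nahum, Phys. Rev. X {\bf 11}, 041008 (2021).
\bibitem{BPV} C. Bonati, A. Pelissetto, and E. Vicari, Phys. Rev. B {\bf 105}, 165138 (2022).
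\bibitem{BD} E. Br\'ezin and J.-M. Drouffe, Nucl. Phys. B {\bf 200}, 93 (1982).
\bibitem{DS} R. L. Dobrushin and S. B. Shlosman, J. Stat. Phys. {\bf 46}, 983 (1987).
\bibitem{GMP} L. A. Goldberg, R. Martin, and M. Paterson, SIAM J. Comput. {\bf 35}, 486 (2005).
\bibitem{CZ} X. Chen and X. Zhang, {\it A near-linear time sampler for the Ising model with external field}, Proc. SODA (2023).
\bibitem{McQ} C. McQuillan, {\it Approximating Holant problems by winding}, arXiv:1301.2880.
\bibitem{Weitz} D. Weitz, {\it Counting independent sets up to the tree threshold}, Proc. STOC (2006).
\bibitem{ES} R. G. Edwards and A. D. Sokal, Phys. Rev. D {\bf 38}, 2009 (1988).
\bibitem{DKP} I. Dumer, A. A. Kovalev, and L. P. Pryadko, Phys. Rev. Lett. {\bf 115}, 050502 (2015).
\bibitem{BBS} S. Bhamidi, G. Bresler, and A. Sly, Ann. Appl. Probab. {\bf 21}, 2146 (2011).
\bibitem{Ott} S. Ott, Commun. Math. Phys. {\bf 377}, 675 (2020).
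\bibitem{BC} M. Biskup and L. Chayes, Commun. Math. Phys. {\bf 238}, 53 (2003).
\bibitem{Mon} A. Montanari, Eur. Trans. Telecommun. {\bf 19}, 385 (2008).
\bibitem{JKR} V. Jain, F. Koehler, and A. Risteski, {\it Mean-field approximation, convex hierarchies, and the optimality of correlation rounding}, Proc. STOC (2019).
\bibitem{FSS} J. Fr\"ohlich, B. Simon, and T. Spencer, Commun. Math. Phys. {\bf 50}, 79 (1976).
\bibitem{MMS} A. Messager and S. Miracle-Sol\'e, J. Stat. Phys. {\bf 17}, 245 (1977).
\bibitem{KS} D. G. Kelly and S. Sherman, J. Math. Phys. {\bf 9}, 466 (1968).
\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103}, 491 (1986).
\end{thebibliography}

\end{document}
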